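\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Jac}{\mathfrak{Jac}}
\newcommand{\J}{\mathsf J}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\LogDR}{\mathsf{LogDR}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\LogCH}{\operatorname{LogCH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\nd}[1]{\left\langle #1\right\rangle}

\title{Logarithmic double ramification cycles\\ modulo large primes}
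\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes and Schwarz proved that the logarithmic double ramification cycle is a polynomial in boundary divisors and one further divisor class, and deduced that higher double ramification cycles are tautological. We give a short proof, valid in every characteristic. A minimum-cost flow on the dual graph makes the line bundle semistable. Riemann--Roch, summed over its $p$th roots, then shows that the cycle is congruent to such a polynomial modulo every large prime $p$. The proof uses neither Pixton's formula nor the polynomiality theorem behind it, and needs no compactified Jacobians or semistable reduction.
\end{abstract}

\tableofcontents

\section{Introduction}

A line bundle $\cL$ of degree zero on a family $C/S$ of smooth curves of genus $g$ defines a section of the Jacobian. Its intersection with the unit section is the double ramification cycle, a class of codimension $g$ on $S$. When the curves acquire nodes the section is only a rational map, and the intersection naturally takes place on a log blowup of $S$ \cite{Hol}. The resulting class $\LogDR(\cL)$ pushes forward to the usual cycle $\DR(\cL)$, but it carries more information, and this information matters as soon as one takes products \cite{HPS}.

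\subsection{Higher double ramification cycles are tautological}

Let $\cL_1,\dots,\cL_r$ be line bundles of degree zero on the universal curve over $\Mbar_{g,n}$. Choose a log blowup $\nu$ of $\Mbar_{g,n}$ on which all the $\LogDR(\cL_j)$ are defined, and set
\[
\DR(\cL_1,\dots,\cL_r)=\nu_*\bigl(\LogDR(\cL_1)\cdots\LogDR(\cL_r)\bigr).
\]
For $r=2$ this is the double-double ramification cycle.

\begin{theorem}\label{thm:taut}
The class $\DR(\cL_1,\dots,\cL_r)$ belongs to the tautological ring of $\Mbar_{g,n}$.
\end{theorem}

\subsection{$\LogDR$ is a polynomial in divisors}

Theorem \ref{thm:taut} follows from a universal statement. Let $\Jac$ be the stack of $n$-marked prestable curves of genus $g$ with a line bundle of total degree zero. Write $\pi\colon C\to\Jac$ and $\cL$ for the universal objects, and put $\eta=\eta(\cL)=\pi_*(c_1(\cL)^2)$.

\begin{theorem}\label{thm:main}
Every quasi-compact open $S\subseteq\Jac$ has a smooth log blowup on which $\LogDR$ is a polynomial, with rational coefficients, in $\eta$ and the boundary divisors.
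\end{theorem}

Both theorems are due to Holmes and Schwarz \cite{HS} in characteristic zero. In their notation Theorem \ref{thm:main} says that $\LogDR\in\Q[\eta]^{\log}$ (see also Remark \ref{rem:global}). In particular $\LogDR$ is tautological and divisorial; the latter was Conjecture C of \cite{MPS}.

\subsection{Earlier proofs}

The proof in \cite{HS} uses semistable reduction \cite{ALT} to reduce to Pixton's formula on the Picard stack \cite{BHPSS}, which rests on virtual localisation. The explicit formula of \cite{HMPPS} is also deduced from \cite{BHPSS}. Molcho and Ranganathan \cite{MR} reach Theorem \ref{thm:taut} through virtual strict transforms and the theorem of Faber and Pandharipande \cite{FP}. Molcho \cite{Mol} uses degeneracy loci and semistable reduction, and allows all tautological classes in place of $\eta$. For abelian fibrations of torus rank at most one there is an approach by Fourier transform \cite{BFIM}.

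The most direct route to Theorem \ref{thm:main} that we know, and the closest to ours, is that of Chiodo and Holmes \cite{CH}, which works in any characteristic. They replace $\cL$ by a quasi-stable representative, supplied by the theory of compactified Jacobians, and apply the Thom--Porteous and Riemann--Roch formulae to its roots. They expand the result as a sum over weighted graphs. By a theorem of Pixton \cite[Appendix A]{JPPZ1} this sum is eventually polynomial in the order of the root, and its constant term is rewritten in piecewise-polynomial form as in \cite{HMPPS}.

We keep their idea of combining a twist with roots; Lemma \ref{lem:porteous} is a version of their Main Theorem 2. We simplify what comes before and after it.
\begin{enumerate}
\item The twist is written down directly, by shortest paths in the dual graph. No generic stability condition, marked point or moduli space of sheaves is involved.
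\item The graph sum, its polynomiality and the computation of its constant term are replaced by one congruence, which comes from orthogonality of characters.
\end{enumerate}
Apart from foundations, the only input to Theorem \ref{thm:main} is the Riemann--Roch formula \eqref{eq:RR}, on which \cite{BHPSS} and \cite{CH} also depend.

Several smaller ideas are borrowed too. Semistability goes back to \cite{OS,Cap}, its use for double ramification cycles to \cite{Dud,HKP}, and the associated subdivisions to \cite{AP}. The arguments about flows are classical in network theory \cite{Min}. That only $\ch_1$ survives a sum over roots was observed in \cite{JPPZ1}, and Lemma \ref{lem:average} is modelled on the $p$-adic estimate with roots of unity in Pixton's appendix to that paper.

\subsection{Strategy of proof}

On a smooth curve, a bundle of degree zero is trivial exactly when it has a non-zero section. This fails on nodal curves. Take $\cL=\cO(2x_1-2x_2)$ over $\Mbar_{1,2}$. On the $2$-gon it has degrees $(2,-2)$, and it has a section supported on the first component. Suppose the edges have lengths $\ell_1<\ell_2$. Starting from the first vertex, let a function $\alpha$ fall with slope $1$ for a distance $\ell_1$ along both edges and then stay constant. Twisting by $\alpha$ gives a bundle on a $3$-gon with degrees $(0,1,-1)$, and the unwanted section has gone. If $\ell_1=\ell_2$ the same recipe gives degrees $(0,0)$. Section \ref{sec:twist} does this for every graph.

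After the twist we have
\[
\LogDR=\sum_{M^{\otimes p}\cong\cL}c_g(-R\pi_*M).
\]
In Riemann--Roch the class $\ch_k(R\pi_*M)$ has denominator $p^{k+1}$. So a product of $s$ such classes, of total degree $g$, has denominator $p^{g+s}$. Summing over the roots gains a factor $p^{2g}$. Modulo $p$ we are left with the term $s=g$, which is a power of the divisor class $\ch_1$. Section \ref{sec:congruence} makes this precise.

\subsection{Notation and conventions}

We work over a field of any characteristic. As in \cite{HS} we exclude $(g,n)=(1,0)$, so that all our stacks have affine stabilisers and the intersection theory of \cite{Kre} applies. Otherwise the markings play no role.

We write $\CH$ for operational Chow rings with rational coefficients. Following \cite{CH}, we test them on separated schemes of finite type. In \cite{BHPSS,HS} non-separated test objects are also allowed. This makes no difference on $\Mbar_{g,n}$ or its smooth log blowups, and Remark \ref{rem:shortcut} covers that convention on $\Jac$ in characteristic zero, the setting of \cite{HS}.

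\section{Logarithmic Chow rings}

\subsection{Simple log blowups}

Let $S$ be a smooth connected stack of finite type with a normal crossings divisor, its \emph{boundary}. The complement of the boundary is the \emph{interior}. We call $S$ \emph{simple} if the boundary components $D_j$ are smooth and every intersection of them is connected or empty. Any log blowup of $S$ is dominated by a simple one: resolve torically and subdivide barycentrically twice (see \cite[\S5]{MPS}).

The ring $\LogCH(S)$ is the colimit of the rings $\CH(\tilde S)$ over smooth log blowups $\tilde S\to S$. The stack $\Jac$ is smooth, with boundary the locus of singular curves, and $\LogCH(\Jac)$ is the limit of $\LogCH(S)$ over its quasi-compact opens.

\subsection{The class $\LogDR$}

Let $\J$ be the semiabelian Jacobian, parametrising line bundles of degree zero on every component, and let $e$ be its unit section. Let $S\subseteq\Jac$ be a quasi-compact open and $\tilde S$ a smooth log blowup. The restriction of $\cL$ to the interior defines a rational map $\sigma\colon\tilde S\dashrightarrow\J$. Write $U$ for its domain of definition.

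\begin{definition}\label{def:logDR}
For all sufficiently fine $\tilde S$ the locus $\sigma^{-1}(e)\subseteq U$ is closed in $\tilde S$, and $\LogDR|_S$ is the pushforward of $e^![U]$ to $\tilde S$.
\end{definition}

This is the definition of \cite{Hol,HS}. There $U$ appears as the lift to $\tilde S$ of the universal stack to which $\sigma$ extends; the universal property identifies this lift with the domain of definition. The classes $\LogDR(\cL_j)$ on $\Mbar_{g,n}$ are obtained by pullback.

\subsection{Classes supported on nodes}\label{sec:nodes}

Let $S$ be simple and let $C/S$ be a prestable curve, smooth over the interior. Let $N\to S$ parametrise a node together with one of its two branches. This map is finite and unramified. Locally on $S$ it is a disjoint union of divisors $\{t=0\}$, where $xy=t$ is the equation of a node.

The fibre power $\iota_m\colon N^m\to S$ therefore has a Gysin map $\iota_m^!$ of codimension $m$, the composite of those of its factors. For $\gamma\in\CH(N^m)$ we put
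\[
\nd\gamma=\iota_{m*}\bigl(\gamma\cap\iota_m^!(-)\bigr)\in\CH(S).
\]
Gysin maps commute with proper pushforward, so $\nd\gamma\nd{\gamma'}=\nd{\gamma\boxtimes\gamma'}$.

\begin{lemma}\label{lem:nodes}
If $f\colon N^m\to\Q$ is locally constant, then $\nd f$ is a polynomial in the boundary divisors $D_j$.
\end{lemma}

\begin{proof}
Since $S$ is smooth we may compute with cycles. The class $\nd f$ is obtained from the refined product $[N]\cdots[N]$ on $N^m$ by weighting with $f$ and pushing forward. Each $t$ is locally a unit times a monomial in the equations of the $D_j$. Hence the normalisation of each irreducible component of $N$ is a finite \'etale cover of some $D_j$, and $[N]$ is a combination of the classes of these covers.

Take $m$ such covers, of $D_{j_1},\dots,D_{j_m}$. Their fibre product over $S$ is finite \'etale over $D_{j_1}\cap\dots\cap D_{j_m}$, and their refined product is the pullback of $D_{j_1}\cdots D_{j_m}$. The sum of $f$ over a fibre is constant, because the intersection is connected or empty. So the contribution to $\nd f$ is a multiple of $D_{j_1}\cdots D_{j_m}$.
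\end{proof}

\section{Semistable twists}\label{sec:twist}

\subsection{Semistable line bundles}

For a union $A$ of components of a prestable curve, let $\delta(A)$ be the number of nodes joining $A$ to the remaining components.

\begin{definition}
A line bundle $\cL$ of total degree zero is \emph{semistable} if $\deg\cL|_A\le\delta(A)/2$ for all $A$. In a family we require this on each geometric fibre.
\end{definition}

\begin{lemma}\label{lem:section}
On a prestable curve over an algebraically closed field, a non-zero section of a semistable line bundle vanishes nowhere.
\end{lemma}

\begin{proof}
Let $A$ be the union of the components on which the section is not identically zero. The section vanishes at the nodes joining $A$ to the rest, so $\delta(A)\le\deg\cL|_A\le\delta(A)/2$. Hence $A$ is the whole curve. As the total degree is zero, the section has no zeros.
\end{proof}

Let $\cL$ be semistable on $C/S$ and let $T\to S$ be a map from a variety. The open subset $T^0\subseteq T$ where $\cL$ has degree zero on every component maps to $\J$. Let $Z\subseteq T^0$ be the preimage of $e$. By Lemma \ref{lem:section} its points are exactly the points of $T$ where $h^0(\cL)>0$, so $Z$ is closed in $T$. Pushing $e^![T^0]$ forward from $Z$ to $T$ defines an operational class
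\[
z(\cL)\in\CH^g(S).
\]

\subsection{Flows and potentials}

Let $\Gamma$ be a connected graph with vertex set $V$ and edge set $E$, and let $d\colon V\to\Z$ have sum zero. We write $h$ for an oriented edge and $\bar h$ for its reverse. For $\alpha\colon V\to\R$, let $\partial\alpha(h)$ be the value of $\alpha$ at the end of $h$ minus its value at the start.

A \emph{flow} is a real function $i$ on oriented edges, with $i(\bar h)=-i(h)$, whose sum over the edges starting at any vertex $v$ is $-d(v)$. Flows exist because $\Gamma$ is connected. For $A\subseteq V$ we have
\begin{equation}\label{eq:cut}
\sum_{h\text{ leaving }A}i(h)=-d(A).
\end{equation}
Put $u_i(h)=\lfloor i(h)+\frac12\rfloor$. Given lengths $\ell\in\R_{\ge0}^E$, let $P(i,\ell)$ be the set of $\alpha$ with $\partial\alpha(h)\le u_i(h)\ell(h)$ for all $h$. Taking both orientations together, the condition is a rounded form of Ohm's law:
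\begin{equation}\label{eq:ohm}
\lceil i(h)-\tfrac12\rceil\,\ell(h)\le\partial\alpha(h)\le\lfloor i(h)+\tfrac12\rfloor\,\ell(h).
\end{equation}
We say that $i$ is \emph{adapted} to $\ell$ if $P(i,\ell)$ is non-empty.

\begin{lemma}\label{lem:flow}\leavevmode
\begin{enumerate}
\item The set $P(i,\ell)$ is the same for all flows adapted to $\ell$. Among its non-positive elements there is a largest one, $\alpha_\ell$.
\item The orthant $\R_{\ge0}^E$ is a finite union of rational polyhedral cones, on each of which one flow is adapted to every $\ell$ and the values $\alpha_\ell(v)$ are linear forms in $\ell$ with integer coefficients.
\item The function $\alpha_\ell$ is compatible with isomorphisms of $(\Gamma,d,\ell)$ and with contraction of edges of length zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha\in P(i,\ell)$ and $\alpha'\in P(i',\ell)$. Since $i'-i$ sums to zero at each vertex,
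\[
\sum_h\bigl(i'(h)-i(h)\bigr)\bigl(\partial\alpha'(h)-\partial\alpha(h)\bigr)=0.
\]
If $i(h)<i'(h)$ then $\lfloor i(h)+\frac12\rfloor\le\lceil i'(h)-\frac12\rceil$, so $\partial\alpha(h)\le\partial\alpha'(h)$ by \eqref{eq:ohm}. Thus every summand is non-negative, hence zero. On each edge either $i=i'$ or $\partial\alpha=\partial\alpha'$, and so $\alpha\in P(i',\ell)$.

Now give $h$ the cost $u_i(h)\ell(h)$. If $i$ is adapted to $\ell$, every directed cycle has non-negative cost. Conversely, suppose every directed cycle has non-negative cost. Let $\alpha(v)$ be the least cost of a walk ending at $v$, the empty walk included. The minimum is attained on a walk without repeated vertices, and $\alpha$ is a non-positive element of $P(i,\ell)$. If $\beta$ is another such element, any walk from $v'$ to $v$ costs at least $\beta(v)-\beta(v')\ge\beta(v)$. Hence $\beta\le\alpha$.

(2) We have just seen that the $\ell$ to which $i$ is adapted form a closed rational polyhedral cone, depending only on $u_i$. On this cone $\alpha_\ell(v)$ is a minimum of finitely many integral linear forms. It therefore suffices to find, for each $\ell$ with positive entries, an adapted flow bounded independently of $\ell$. Finitely many of the cones will then cover the open orthant, and hence its closure.

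The function $F(x)=\int_0^x\lfloor t+\frac12\rfloor\,dt$ is even and continuous, and tends to infinity with $|x|$. Choose a flow $i$ minimising $\sum_h\ell(h)F(i(h))$. Adding a small flow around a directed cycle cannot decrease this sum. The right derivative of $F$ at $i(h)$ is $u_i(h)$, so the cycle has non-negative cost. Thus $i$ is adapted.

To bound $i$, take $\alpha\in P(i,\ell)$ and suppose $i(h_0)>\frac12$. Let $A$ be the set of vertices where $\alpha$ is at most its value at the start of $h_0$. By \eqref{eq:ohm}, the edge $h_0$ leaves $A$, and every $h$ leaving $A$ has $i(h)>0$. Then \eqref{eq:cut} gives $i(h_0)\le\sum_v|d(v)|$.

(3) Compatibility with isomorphisms is clear. On an edge of length zero, \eqref{eq:ohm} says only that $\alpha$ has the same value at both ends. A flow restricts to a flow on the contracted graph, with the same set $P(i,\ell)$.
\end{proof}

\subsection{$\LogDR$ from a semistable twist}

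We use the standard dictionary for log curves, reviewed in \cite{HMPPS}. At a geometric point of a smooth log blowup $\tilde S$, the edge lengths of the dual graph are integral linear forms on the cone of $\tilde S$ at that point. Subdivisions of these graphs with such lengths, compatible with generisation and isomorphisms, define a prestable curve $C'\to C_{\tilde S}$. A compatible system of functions $\alpha$, with integer slopes and with integral linear forms as values, defines a line bundle $\cO(\alpha)$ on $C'$ that is trivial over the interior. We choose the sign so that its degree on a component is the sum of the outgoing slopes of $\alpha$.

\begin{lemma}\label{lem:twist}
Let $S\subseteq\Jac$ be a quasi-compact open. Over every sufficiently fine simple log blowup $\tilde S$ there are a subdivision $C'\to C_{\tilde S}$ and a semistable line bundle $\cL'$ on $C'$ which agree with $C$ and $\cL$ over the interior.
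\end{lemma}

\begin{proof}
Only finitely many pairs $(\Gamma,d)$ of a dual graph and a multidegree occur on $S$. We take $\tilde S$ so fine that each of its cones maps into a single cone of Lemma \ref{lem:flow}(2). For this it is enough that the finitely many linear forms cutting out those cones have constant sign on each cone of $\tilde S$. On a simple log blowup these forms are locally differences $D-D'$ of effective boundary divisors with bounded coefficients, so it suffices to blow up all the corresponding ideals $\cO(-D)+\cO(-D')$.

Fix a cone of $\tilde S$ and a flow $i$ adapted to it. We extend $\alpha=\alpha_\ell$ over an edge $h$ as follows, writing $u=u_i(h)$. If $i(h)\notin\frac12+\Z$, then $\partial\alpha(h)=u\ell(h)$ and we extend linearly. Otherwise we cut $h$ into consecutive segments of lengths
\[
u\ell(h)-\partial\alpha(h)\qquad\text{and}\qquad\partial\alpha(h)-(u-1)\ell(h),
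\]
and give $\alpha$ slopes $u-1$ and $u$ on them. These lengths are integral linear forms, non-negative by \eqref{eq:ohm}. We omit a segment whose length is identically zero.

In both cases we have taken the unique convex extension whose slopes are integers differing by at most one. So the extension depends neither on $i$ nor on the orientation of $h$. By Lemma \ref{lem:flow}(3) these data are compatible, and define $C'$ and $\cL'=\cL(\alpha)$.

The flow $i$ is also a flow on the subdivided graph, with $d=0$ at the new vertices. Each slope $s(h)$ of $\alpha$ lies within $\frac12$ of $i(h)$. By \eqref{eq:cut},
\[
\deg\cL'|_A=d(A)+\sum_{h\text{ leaving }A}s(h)=\sum_{h\text{ leaving }A}\bigl(s(h)-i(h)\bigr)\le\frac{\delta(A)}2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
For $\tilde S$ sufficiently fine, $\LogDR|_S$ is represented by $z(\cL')\in\CH^g(\tilde S)$.
\end{lemma}

\begin{proof}
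Pullback identifies the semiabelian Jacobians of $C_{\tilde S}$ and $C'$. On the open set $\tilde S^0$ where $\cL'$ has degree zero on every component, $\cL'$ defines an extension of $\sigma$. By Definition \ref{def:logDR} it remains to show that $U\subseteq\tilde S^0$.

Locally near a point $x\in U$, represent $\sigma$ by a line bundle $\mathcal F$ on $C'$ of degree zero on every component. Then $\cL'\otimes\mathcal F^{-1}$ is semistable, and is trivial on the fibres over the interior. By semicontinuity it has a non-zero section on the fibre over $x$, so it is trivial there by Lemma \ref{lem:section}. Hence $x\in\tilde S^0$.
\end{proof}

\section{A congruence for semistable bundles}\label{sec:congruence}

Until Section \ref{sec:conclusion}, $C/S$ is as in Section \ref{sec:nodes} and $\cL$ is a semistable line bundle on $C$. We write $\xi=c_1(\cL)$ and $K=c_1(\omega_{C/S})$. On $N$ we have the restriction of $\xi$, and the cotangent classes $\psi$, $\psi'$ of the chosen and the opposite branch. Let $p$ be an odd prime different from the characteristic.

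\subsection{Roots and Riemann--Roch}

We recall two standard facts about $p$-twisted curves, that is, curves with a balanced $\mu_p$-stabiliser at every node.

First, a family of prestable curves has a $p$-twisted model $\mathcal C$ after a finite cover of the base. The $p$th roots of $\cL$ in the relative Picard space of $\mathcal C$ form a finite \'etale scheme of degree $p^{2g}$, which is a torsor under the $p$-torsion \cite[\S3]{Chi1}. We call a quasi-projective variety $T\to S$ \emph{split} if it carries such a model, together with $p^{2g}$ roots $M$ of $\cL$ that are distinct on every geometric fibre. By Chow's lemma and a finite cover, every variety over $S$ has a split alteration. So identities in $\CH(S)$ can be checked on the fundamental classes of split varieties.

A root $M$ defines a locally constant function $w=w(M)\colon N_T\to\{0,\dots,p-1\}$. Namely, the stabiliser of the node acts on $M$ by the $w$th power of its character on the cotangent line of the chosen branch. Modulo $p$ this weight is additive under tensor product.

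Second, for $k\ge1$ the Grothendieck--Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
\ch_k(R\pi_*M)=\sum_{a+b=k+1}\frac1{a!\,b!\,p^b}\Bigl(B_a(0)\,\pi_*(K^a\xi^b)+\tfrac12\nd{B_a(w/p)\,\xi^b\,\Psi_a}\Bigr).
\end{equation}
Here $B_a$ is the Bernoulli polynomial of degree $a$, we put $\Psi_0=\Psi_1=0$, and $\Psi_a=(\psi^{a-1}-(-\psi')^{a-1})/(\psi+\psi')$ for $a\ge2$. This is Chiodo's formula \cite{Chi2}; for arbitrary line bundles on prestable curves see \cite[\S2]{JPPZ2} and \cite[Main Theorem 3]{CH}. The factor $p$ in their boundary term is absorbed in our $\nd{-}$, since the smoothing parameter of a coarse node is the $p$th power of that of the twisted node.

\subsection{Summing over roots}

\begin{lemma}\label{lem:porteous}
If $T$ is split, then $z(\cL)\cap[T]=\sum_M c_g(-R\pi_*M)\cap[T]$.
\end{lemma}

\begin{proof}
Recall that $Z\subseteq T$ is the subscheme over which $\cL$ is a pullback from the base. Over $Z$ the trivial bundle gives a section of the finite \'etale scheme of roots. Hence $Z$ is the disjoint union of the open and closed subschemes $Z_M$ over which $M$ is a pullback from the base. The normal bundle of $e$ is $R^1\pi_*\cO$. By \cite[Proposition 6.1]{Ful}, the contribution of $Z_M$ to $z(\cL)\cap[T]$ is therefore
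\begin{equation}\label{eq:segre}
\bigl\{c(R^1\pi_*\cO)\cap s(Z_M,T)\bigr\}_{\dim T-g}.
\end{equation}

Represent $R\pi_*M$ by a complex of vector bundles $E_0\to E_1$, so that $\operatorname{rk}E_1-\operatorname{rk}E_0=g-1$. Let $\mathbb P\to T$ be the bundle of lines in $E_0$. The differential gives a section of $E_1(1)$ on $\mathbb P$. Its zero scheme parametrises line bundles $H$ on the base with a map $\pi^*H\to M$ that is non-zero on every fibre. The $p$th power of a non-zero section of $M$ is a non-zero section of $\cL$, so by Lemma \ref{lem:section} every such map is an isomorphism. Thus the zero scheme maps isomorphically onto $Z_M$.

On this scheme $M=\pi^*\cO(-1)$, so the Euler sequence gives
\[
E_1(1)-T_{\mathbb P/T}=(E_1-E_0)(1)+\cO=R^1\pi_*\cO
\]
in $K$-theory. Since $\mathbb P\to T$ is smooth, we also have $s(Z_M,T)=c(T_{\mathbb P/T})\cap s(Z_M,\mathbb P)$ \cite[Examples 4.1.6 and 4.2.6]{Ful}. Hence \eqref{eq:segre} equals $\{c(E_1(1))\cap s(Z_M,\mathbb P)\}_{\dim T-g}$, which is the localised top Chern class of $E_1(1)$. By the projective bundle formula its pushforward to $T$ is $c_g(E_1-E_0)\cap[T]$.
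\end{proof}

\subsection{Averages of weights}

We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\begin{lemma}\label{lem:average}
Let $X$ be a finite affine space over $\mathbb F_p$. Let $w_1,\dots,w_q\colon X\to\{0,\dots,p-1\}$ be functions, not necessarily distinct, whose reductions modulo $p$ are affine. If $q<p-1$, then the average of $w_1\cdots w_q$ over $X$ lies in $\Z_{(p)}$.
\end{lemma}

\begin{proof}
For $0\le w<p$, Fourier inversion gives
\[
w=\frac{p-1}2+\sum_{\zeta^p=1,\ \zeta\ne1}\frac{\zeta^{-w}}{\zeta-1}.
\]
Each coefficient has $p$-adic valuation at least $-1/(p-1)$. By orthogonality of characters, the average of $\zeta_1^{-w_1}\cdots\zeta_q^{-w_q}$ over $X$ is zero or a root of unity. So the average of $w_1\cdots w_q$ has valuation at least $-q/(p-1)>-1$. It is a rational number, so its valuation is non-negative.
\end{proof}

A geometric point of $N^m$ is a fibre of $C$ with $m$ chosen branches at nodes. Their weights $w_1,\dots,w_m$ are functions on the set of $p^{2g}$ roots on the twisted fibre. For a monomial $Q$ in these weights, let $\overline Q\colon N^m\to\Q$ be its average over the roots. This function is locally constant, as one sees on split alterations of charts of $S$. The roots form an affine space over $\mathbb F_p$ on which the weights are affine modulo $p$. By Lemma \ref{lem:average}, $\overline Q$ takes values in $\Z_{(p)}$ when $\deg Q<p-1$.

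\subsection{The congruence}

Let $\Lambda\subseteq\CH^g(S)$ be the subgroup generated by the classes of degree $g$ of the form $\kappa\cdot\nd{1_W\,\mu}$, where
\begin{itemize}
\item $\kappa$ is a monomial in the classes $\pi_*(K^a\xi^b)$ with $a+b\ge2$;
\item $W$ is a connected component of $N^m$ for some $0\le m\le g$;
\item $\mu$ is a monomial in the classes $\xi,\psi,\psi'$ of the $m$ factors.
\end{itemize}
This group is finitely generated and does not depend on $p$. We put
\[
\Theta_p=\sum_{m=0}^g\frac{(-\eta/2)^{g-m}}{(g-m)!}\cdot\frac{(-1/4)^m}{m!}\nd{\overline{w_1^2\cdots w_m^2}}\in\CH^g(S).
\]
On a split variety, $\Theta_p$ is the average over $M$ of $\frac1{g!}\bigl(-\frac12\eta-\frac14\nd{w^2}\bigr)^g$.

\begin{lemma}\label{lem:congruence}
For all sufficiently large primes $p$ we have $z(\cL)-\Theta_p\in p\,\Z_{(p)}\Lambda$.
\end{lemma}

\begin{proof}
Take $p>2g+1$ and prime to the denominators of the coefficients of $B_0,\dots,B_{g+1}$. On a split variety $T$, put $x_k=p^{k+1}\ch_k(R\pi_*M)$ for $1\le k\le g$. The expression $p^aB_a(w/p)$ is a polynomial in $w$ of degree $a$ over $\Z_{(p)}$. So \eqref{eq:RR} writes $x_k$ as a $\Z_{(p)}$-combination of classes $\pi_*(K^a\xi^b)$ and $\nd{w^j\xi^b\Psi_a}$ with $j\le k+1$. In particular
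\begin{equation}\label{eq:x1}
x_1=\tfrac12\eta+\tfrac14\nd{w^2}-p\Bigl(\tfrac12\pi_*(K\xi)+\tfrac14\nd w\Bigr)+p^2\Bigl(\tfrac1{12}\pi_*(K^2)+\tfrac1{24}\nd1\Bigr).
\end{equation}

Let $\mathbf k=(k_1,\dots,k_s)$ be a partition of $g$. The product $x_{k_1}\cdots x_{k_s}$ is a $\Z_{(p)}$-combination of classes $\kappa\cdot\nd{Q\,\mu}$, where $Q$ is a monomial in the weights of degree at most $g+s\le2g<p-1$. The coefficients depend on neither $M$ nor $T$. Averaging over $M$ replaces $Q$ by $\overline Q$, which is a locally constant function on $N^m$ with values in $\Z_{(p)}$. Hence there is a class $X_{\mathbf k}\in\Z_{(p)}\Lambda$ whose pullback to every split $T$ is the average of $x_{k_1}\cdots x_{k_s}$.

The identity $c(-E)=\exp\bigl(\sum_{k\ge1}(-1)^k(k-1)!\ch_k(E)\bigr)$ gives
\[
c_g(-R\pi_*M)=\sum_{\mathbf k}a_{\mathbf k}\,p^{-g-s}\,x_{k_1}\cdots x_{k_s},
\]
with $a_{\mathbf k}\in\Z[1/g!]$ and $a_{(1,\dots,1)}=(-1)^g/g!$. We sum over the $p^{2g}$ roots and apply Lemma \ref{lem:porteous}, obtaining
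\[
z(\cL)=\sum_{\mathbf k}a_{\mathbf k}\,p^{g-s}X_{\mathbf k}\qquad\text{in }\CH^g(S).
\]
The terms with $s<g$ lie in $p\,\Z_{(p)}\Lambda$. The remaining term is the average of $(-x_1)^g/g!$. Expand it using \eqref{eq:x1}. The first two summands of \eqref{eq:x1} contribute $\Theta_p$. Every other term carries a factor $p$, so by the same averaging argument it lies in $p\,\Z_{(p)}\Lambda$.
\end{proof}

\begin{theorem}\label{thm:semistable}
The class $z(\cL)$ lies in the $\Q$-span of the classes $\Theta_p$. In particular it is a polynomial in $\eta(\cL)$ and the boundary divisors of $S$.
\end{theorem}

\begin{proof}
Otherwise there is a linear form $\lambda\colon\CH^g(S)\to\Q$ which kills every $\Theta_p$ and has $\lambda(z(\cL))=1$. The group $\lambda(\Lambda)$ is finitely generated, so it lies in $\Z_{(p)}$ for large $p$. Lemma \ref{lem:congruence} then gives $1\in p\,\Z_{(p)}$, which is false. The second assertion follows from Lemma \ref{lem:nodes}.
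\end{proof}

\subsection{$\LogDR$ is divisorial}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\tilde S$ and $\cL'$ as in Lemmas \ref{lem:twist} and \ref{lem:compare}. By Theorem \ref{thm:semistable}, the class $\LogDR|_S=z(\cL')$ is a polynomial in $\eta(\cL')$ and the boundary divisors of $\tilde S$. The classes $\eta(\cL')$ and $\eta(\cL)$ are the first Chern classes of the Deligne self-pairings of $\cL'$ and $\cL$. These two line bundles on the smooth stack $\tilde S$ are identified over the interior, so they differ by a divisor supported on the boundary.
\end{proof}

\begin{remark}\label{rem:global}
As in \cite{HS}, we have worked on one quasi-compact open at a time. The expressions can also be chosen compatibly. The proof of Lemma \ref{lem:nodes} identifies $\nd f$ with the class of the piecewise polynomial $\sum f(h_1,\dots,h_m)\ell(h_1)\cdots\ell(h_m)$. The twist and the divisor $\eta(\cL')-\eta(\cL)$ are canonical. So each $\Theta_p$ is a polynomial in $\eta(\cL)$ whose coefficients are rational piecewise polynomials that do not depend on $S$. As $p$ varies, these tuples of coefficients span a finite-dimensional space on each $\tilde S$. By Theorem \ref{thm:semistable}, the tuples in that space which represent $\LogDR|_S$ form a non-empty affine subspace. An inverse limit of non-empty finite-dimensional affine spaces is non-empty, and this gives a single expression on all of $\Jac$.
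\end{remark}

\begin{remark}\label{rem:shortcut}
If one grants Pixton's formula on the Picard stack in characteristic zero \cite{BHPSS}, as \cite{HS} does, then roots are not needed at all. The class $\DR$ of \cite{BHPSS} is that of the closure of the unit section. Semistability is an open condition, and by Lemma \ref{lem:section} the unit section is already closed in the semistable locus. So $z(\cL')=\DR(\cL')$. Pixton's formula writes this class in terms of $\eta(\cL')$ and strata decorated by monomials in the classes $\psi+\psi'$ of their edges. Each such decorated stratum is $\pm\nd{1_W}$, where $W\subseteq N^m$ is the open and closed locus that lists the edges of the stratum with suitable repetitions. Lemma \ref{lem:nodes} then replaces Theorem \ref{thm:semistable} in the proof above.
\end{remark}

\section{Higher double ramification cycles}

To return to $\Mbar_{g,n}$ we use the same general fact about normal crossings pairs as \cite{HS}. The pushforward along a smooth log blowup of a polynomial in boundary divisors is a combination of strata decorated by Chern roots of their normal bundles \cite[\S5]{MPS}. On $\Mbar_{g,n}$ these roots are the classes $-\psi-\psi'$, so such a pushforward is tautological.

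\begin{proof}[Proof of Theorem \ref{thm:taut}]
The maps $\Mbar_{g,n}\to\Jac$ defined by the $\cL_j$ land in one quasi-compact open. Pulling back Theorem \ref{thm:main}, we find a smooth log blowup $\nu\colon\widetilde{\mathcal M}\to\Mbar_{g,n}$ on which $\prod_j\LogDR(\cL_j)$ is a polynomial in the classes $\nu^*\eta(\cL_j)$ and the boundary divisors.

Each $\eta(\cL_j)$ is tautological. This is immediate for bundles of the form $\omega^k(\sum a_ix_i)$, and holds in general because all rational divisor classes on $\Mbar_{g,n}$ are tautological \cite{AC,Mor}. The projection formula and the fact recalled above finish the proof.
\end{proof}

\end{document}
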